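\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\nhat}[1]{\widehat d(1,#1)}
\newcommand{\gp}[2]{(#1 \mid #2)}
\newcommand{\len}{\operatorname{length}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem:main}{Theorem \ref{theorem:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of linear progress\\ in the complex of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Maher's theorem that a non-elementary random
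walk on the mapping class group escapes at a linear rate in the
complex of curves. The proof rests on one inequality for an average
over five group elements, and on the binomial expansion of a
convolution power. It does not use convergence to the boundary,
martingales, stopping times or pivoting.

Subject code: 37E30, 20F65, 60J10.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be the mapping class group of an orientable surface $\Sigma$
of finite type, other than a sphere with at most three punctures. A
probability distribution $\mu$ on $G$ defines a random walk $w_n = m_1
\cdots m_n$, whose increments $m_i$ are independent with law $\mu$. In
a word metric, linear escape of such walks follows from
non-amenability, see Woess \cite{woess}. That argument counts the
elements of a ball, so it does not apply to the relative metric
$\widehat d$ on $G$, whose balls are infinite. Masur and Minsky
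\cite{mm} showed that this metric is quasi-isometric to the complex of
curves, and that the complex of curves is hyperbolic. Maher
\cite{maher} proved that the rate of escape in the relative metric is
positive. In this paper we give a short proof of his theorem, in the
following form.

\begin{theorem} \label{theorem:main}
Let $\mu$ be a probability distribution on $G$ with finite first
moment in the relative metric, and suppose that the subgroup generated
by its support is non-elementary. Then $\tfrac{1}{n}\nhat{w_n}$
converges almost surely to a constant $\ell > 0$.
\end{theorem}

In \cite{maher} the support of $\mu$ is assumed to be bounded in the
relative metric, and the first moment to be finite in the word metric.
Either assumption implies our moment condition.

The idea can be seen in the free group on a set $S$ of five
generators, with word length $|\cdot|$. Fix reduced words $x$ and $y$.
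At most one $s \in S$ cancels the last letter of $x$, and at most one
cancels the first letter of $y$. So $|xsy| = |x| + (|y|+1)$ for three
choices of $s$, while $|xsy| \ge |x| - (|y|+1)$ for the other two.
Three gains outweigh two losses, so the average of $|xsy|$ is at least
$|x| + \tfrac15$, \emph{whatever $y$ is}.

Now let $|g|$ be the distance that $g \in G$ moves a basepoint in the
complex of curves. We find a set $S$ of five elements, in the
semi-group generated by the support of $\mu$, such that
\begin{equation} \label{equation:key}
\frac15 \sum_{s \in S} |xsy| \ge |x| + 1 \qquad \text{for all } x, y \in G.
\end{equation}
It follows that a product of independent random elements, $k$ of which
are uniform on $S$, has expected displacement at least $k$, no matter
how the others are distributed. A definite proportion of the random
walk consists of such factors. Hence $\E|w_n|$ grows linearly, and
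Kingman's theorem completes the proof.

Several proofs of linear progress are known. Maher's proof uses
convergence of sample paths to the boundary, and exponential decay for
the harmonic measure of halfspaces. Maher and Tiozzo \cite{mt} treated
general hyperbolic spaces using the horofunction boundary, and Mathieu
and Sisto \cite{ms} gave another argument for acylindrical actions.
Gou\"ezel \cite{gouezel} introduced the method of pivotal times, which
is also used in the recent drift bounds of Fujiwara and Tanaka
\cite{ft}.

The closest earlier proof is that of Boulanger, Mathieu, Sert and
Sisto \cite{bmss}, who work with an exponential moment and also adapt
their argument to a first moment. We take from them the idea of
splitting off the uniform measure on a Schottky set, and of weighing
its good elements against its bad ones. Their estimate
\cite[Proposition 7.1]{bmss} requires the steps between Schottky
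elements to have large mean displacement. One must therefore produce
such steps, regroup the walk around them, and transfer the estimate
back to the original walk. Our observation is that if the Schottky
elements are long and of nearly equal length, then the gain holds for
each individual $y$, as in \eqref{equation:key}, and all three tasks
disappear. Long Schottky elements, and estimates which are uniform in
the intervening steps, appear in \cite{gouezel}, where the estimates
are obtained by pivoting. The papers \cite{bmss, gouezel} also prove
large deviation bounds, which we do not recover.

We remark that \cite{bmss, gouezel, mt} assume that the
\emph{semi-group} generated by the support of $\mu$ is non-elementary,
whereas Theorem \ref{theorem:main} assumes this only of the group.
Maher passes from one to the other using canonical reduction systems.
We need only that the semi-group has unbounded orbits, and we prove
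this by combining an argument of Kobayashi and Luo with one of
Kaimanovich and Masur.

Section \ref{section:preliminaries} fixes notation and states the
standard facts about surfaces that we use. In Section
\ref{section:schottky} we prove \eqref{equation:key} for suitable sets
$S$, and in Section \ref{section:semigroups} we find such a set in the
semi-group. In Section \ref{section:linear progress} we deduce Theorem
\ref{theorem:main}.

\section{Preliminaries} \label{section:preliminaries}

If $\Sigma$ is a closed torus we add a puncture, which changes neither
the group nor its action on curves and projective foliations. A
\emph{curve} is an isotopy class of essential, non-peripheral simple
closed curves, and $i(\cdot,\cdot)$ is geometric intersection number.
The curves are the vertices of the \emph{complex of curves}, and we
write $d_\C$ for distance in its one-skeleton. Two curves are adjacent
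if they are disjoint, except on the once-punctured torus and the
four-punctured sphere, where they are adjacent if they meet once and
twice respectively. In all cases, adjacent curves meet at most twice.

Fix a curve $x_0$, and for $g, h \in G$ define
\[ |g| = d_\C(x_0, g x_0), \qquad
\gp{g}{h} = \tfrac12 \left( |g| + |h| - |g^{-1}h| \right). \]
Then $|g^{-1}| = |g|$ and $|gh| \le |g| + |h|$, and the Gromov product
$\gp{g}{h}$ is symmetric and lies between $0$ and $\min\{|g|,|h|\}$.
Directly from the definition,
\begin{equation} \label{equation:identities}
|gh| = |g| + |h| - 2\gp{g^{-1}}{h}, \qquad
\gp{g}{gh} = |g| - \gp{g^{-1}}{h},
\end{equation}
and by the triangle inequality,
\begin{equation} \label{equation:perturb}
\big| \gp{fgu}{fhv} - \gp{g}{h} \big| \le |f| + |u| + |v|.
\end{equation}
The complex of curves is connected and hyperbolic \cite[Theorem
1.1]{mm}, so there is a constant $\delta \ge 1$ such that
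\begin{equation} \label{equation:hyperbolic}
\gp{f}{h} \ge \min \{ \gp{f}{g}, \gp{g}{h} \} - \delta
\qquad \text{for all } f,g,h \in G.
\end{equation}

The \emph{relative metric} $\widehat d$ is the word metric on $G$ with
respect to a finite generating set together with the stabilizers of
curves $\alpha_1, \ldots, \alpha_r$, one from each $G$-orbit. An
element which fixes $\alpha_j$ moves $x_0$ by at most $2
d_\C(x_0,\alpha_j)$. So there is a constant $C$ such that
\begin{equation} \label{equation:lipschitz}
|g| \le C \, \nhat{g} \qquad \text{for all } g \in G.
\end{equation}

A subgroup of $G$ is \emph{non-elementary} if it contains two
pseudo-Anosov elements whose fixed sets in the space $\PMF$ of
projective measured foliations are different. We use this hypothesis
only through the following standard fact.

\begin{proposition} \cite{ivanov, klarreich, mm} \label{prop:independent}
A non-elementary subgroup contains elements $a$ and $b$ such that
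$|a^k|$ and $|b^k|$ tend to infinity with $k$, and $\sup_{j,k \in \Z}
\gp{a^j}{b^k} < \infty$.
\end{proposition}

This says that the two pseudo-Anosov elements are independent
hyperbolic isometries of the complex of curves. They are hyperbolic by
\cite[Proposition 4.6]{mm}. Their fixed foliations are distinct
\cite[Lemma 5.11]{ivanov} and uniquely ergodic \cite{flp}, and so give
four distinct points at infinity \cite{klarreich}. For the two
sporadic surfaces the complex is the Farey graph, and these facts,
like \eqref{equation:hyperbolic}, are classical.

Finally, we recall some basic properties of measured laminations, see
\cite{cb, flp, ph}. Fix a complete hyperbolic metric of finite area on
$\Sigma$. Only finitely many curves have length below any given bound.
A \emph{lamination} will mean a non-zero, compactly supported measured
geodesic lamination, and $\PML \cong \PMF$ is the space of their
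projective classes. A lamination $\lambda$ is \emph{filling} if
$i(c,\lambda) > 0$ for every curve $c$.

\begin{enumerate}
\item[(L1)] The space $\PML$ is compact and metrizable, it contains
  the curves, and $G$ acts on it by homeomorphisms. Length and
  intersection number extend to continuous homogeneous functions of
  laminations, and intersection number is $G$-invariant.
\item[(L2)] If $\lambda$ is filling and $i(\lambda,\lambda') = 0$,
  then $\lambda'$ has the same support as $\lambda$, and so is filling.
\item[(L3)] If $\lambda$ is not filling, there is a curve $c$ such that
  $i(c,\lambda) = 0$, and $i(c',\lambda) > 0$ for every curve $c'$ with
  $i(c,c') > 0$.
\end{enumerate}
In (L3) one takes $c$ to be a closed leaf if there is one, and
otherwise a boundary curve of the subsurface filled by a minimal
component of $\lambda$.

\section{Schottky sets} \label{section:schottky}

In this section we prove \eqref{equation:key}. The five free
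generators of the introduction are replaced by five long elements of
about the same length, which point in different directions, as do
their inverses. This is a variant of the Schottky sets of \cite{bmss,
  gouezel}.

\begin{definition}
A set $S$ of five elements of $G$ is a \emph{balanced Schottky set} if
there are numbers $K \ge \delta$ and $L \ge 37K$ such that, for all
distinct $s, t \in S$,
\[ \gp{s}{t} \le K, \qquad \gp{s^{-1}}{t^{-1}} \le K, \qquad
L \le |s| \le L + K. \]
\end{definition}

We now repeat the count from the free group, keeping track of the
additive errors.

\begin{lemma} \label{lemma:average}
If $S$ is a balanced Schottky set, then for all $x, y \in G$,
\[ \frac15 \sum_{s \in S} |xsy| \ge |x| + 1. \]
\end{lemma}

\begin{proof}
At most one $s \in S$ has $\gp{x^{-1}}{s} > 2K$, since two such
elements $s$ and $t$ would have $\gp{s}{t} > K$ by
\eqref{equation:hyperbolic}. In the same way, at most one $s \in S$
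has $\gp{s^{-1}}{y} > 2K$. So we may choose three elements $s \in S$
for which both of these products are at most $2K$. For each of them,
\eqref{equation:identities} gives
\[ |sy| \ge |y| + L - 4K, \qquad \gp{sy}{s} \ge L - 2K > 3K. \]
By \eqref{equation:hyperbolic}, the smaller of $\gp{x^{-1}}{sy}$ and
$\gp{sy}{s}$ is at most $\gp{x^{-1}}{s} + \delta \le 3K$. Therefore
$\gp{x^{-1}}{sy} \le 3K$, and
\[ |xsy| = |x| + |sy| - 2\gp{x^{-1}}{sy} \ge |x| + (|y| + L) - 10K. \]
For the remaining two elements of $S$, the triangle inequality gives
\[ |xsy| \ge |x| - (|y| + L) - K. \]
The sum of these five lower bounds is $5|x| + |y| + L - 32K$, which is
at least $5|x| + 5$.
\end{proof}

\section{Non-elementary semi-groups} \label{section:semigroups}

Let $M^+$ be the semi-group generated by the support of $\mu$, and let
$M$ be the group it generates, which we assume is non-elementary. In
this section we show that $M^+$ has unbounded orbits in the complex of
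curves, and deduce that it contains a balanced Schottky set. Both
steps use the following observation: if every element of a generating
set of $M$ maps a finite set into itself, then these elements permute
the set, and so all of $M$ preserves it.

We begin with an argument of Kobayashi \cite{kobayashi} and Luo, see
the proof of \cite[Proposition 4.6]{mm}.

\begin{lemma} \label{lemma:bounded}
The closure in $\PML$ of a $d_\C$-bounded set of curves contains no
filling lamination.
\end{lemma}

\begin{proof}
We prove this for the ball $B_r$ of radius $r$ about $x_0$ by
induction, the case $r = 0$ being clear. Suppose that curves $c_n \in
B_{r+1}$ converge to a filling lamination $\lambda$. Choose $c_n' \in
B_r$ with $i(c_n,c_n') \le 2$, and pass to a subsequence along which
$c_n'$ converges to some $\lambda'$. As $\lambda$ is not a curve, the
length of $c_n$ tends to infinity, while the length of $c_n'$ is
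bounded away from zero. Scaling $\lambda$ and $\lambda'$ to have length
one, we obtain
\[ i(\lambda,\lambda') =
\lim_{n \to \infty} \frac{i(c_n,c_n')}{\len(c_n)\len(c_n')} = 0. \]
So $\lambda'$ is filling by (L2), contrary to the inductive
hypothesis.
\end{proof}

We now show that $M^+$ is unbounded. The method is the maximum
principle used by Kaimanovich and Masur \cite{km} to show that
stationary measures are carried by minimal foliations. Horbez
\cite{horbez} makes a similar use of it to study subgroups.

\begin{proposition} \label{prop:unbounded}
There are elements $g_n \in M^+$ with $|g_n| \to \infty$.
\end{proposition}

\begin{proof}
Suppose not. Then the closure $\Lambda$ of $M^+ x_0$ in $\PML$ is a
compact set containing no filling lamination, by Lemma
\ref{lemma:bounded}. Let $\nu_n$ be the average of the laws of $w_1
x_0, \ldots, w_n x_0$, and let $\nu$ be a weak-$\star$ limit point of
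the $\nu_n$. This is a probability measure on $\Lambda$. The measures
$\nu_n$ and $\sum_g \mu(g) \, g\nu_n$ differ by at most $2/n$ in total
variation, so $\nu = \sum_g \mu(g) \, g\nu$.

For each curve $c$, let $E_c \subset \PML$ be the set of $\lambda$ for
which $c$ has the two properties listed in (L3). This is a Borel set,
as it is defined by countably many open or closed conditions, and
$E_{gc} = gE_c$. The sets $E_c$ cover $\Lambda$ by (L3). If $E_c$
meets $E_{c'}$ then $i(c,c') = 0$, and a collection of disjoint curves
has bounded size, so the cover has bounded multiplicity. Therefore the
function $f(c) = \nu(E_c)$ satisfies
\[ 1 \le \sum_c f(c) < \infty, \qquad
f(c) = \sum_{g \in G} \mu(g) f(g^{-1}c). \]
By the first property, $f$ attains its maximum on a finite non-empty
set of curves $F$. By the second, $g^{-1}F \subset F$ for every $g$ in
the support of $\mu$. Hence $M$ preserves $F$, and so has bounded
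orbits, which contradicts Proposition \ref{prop:independent}.
\end{proof}

Next we show that any unbounded sequence can be turned in five
different directions by elements of the semi-group.

\begin{lemma} \label{lemma:directions}
Let $P$ be a semi-group which generates $M$ as a group, and suppose
that $|g_n| \to \infty$. After passing to a subsequence, there are
$u_1, \ldots, u_5 \in P$ such that $\sup_n \gp{u_i g_n}{u_j g_n} <
\infty$ whenever $i \ne j$.
\end{lemma}

\begin{proof}
As $M$ is countable, we may pass to a subsequence along which
$\gp{ug_n}{vg_n}$ has a limit in $[0,\infty]$ for all $u, v \in M$.
Write $u \sim v$ if this limit is infinite. This is an equivalence
relation by \eqref{equation:hyperbolic}, and it is invariant under
left multiplication by \eqref{equation:perturb}. Its classes are
therefore the left cosets of the subgroup $H = \{ h \in M : h \sim 1
\}$, and it suffices to show that $P$ meets infinitely many of them.

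Suppose not. The finite set of cosets which meet $P$ is mapped into
itself by $P$, so it is preserved by $M$, and $H$ has finite index in
$M$. Let $h \in H$. For large $n$ we have $\gp{hg_n}{g_n} \ge |h| \ge
\gp{h}{hg_n}$, so \eqref{equation:hyperbolic} and
\eqref{equation:identities} give
\[ \gp{h}{g_n} \ge \gp{h}{hg_n} - \delta = |h| - \gp{h^{-1}}{g_n} - \delta. \]
Thus one of $\gp{h^{\pm 1}}{g_n}$ is at least $\tfrac12(|h| -
\delta)$. Let $a, b \in M$ be as in Proposition
\ref{prop:independent}. There are arbitrarily large $k$ such that
$a^k$ and $b^k$ both lie in $H$. Applying the estimate to these two
elements with the same $n$, and then using
\eqref{equation:hyperbolic}, we find that for some choice of the two
signs,
\[ \gp{a^{\pm k}}{b^{\pm k}} \ge
\tfrac12 \min \{ |a^k|, |b^k| \} - \tfrac32 \delta. \]
For large $k$ this contradicts Proposition \ref{prop:independent}.
\end{proof}

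We obtain a Schottky set by turning both ends of a single long
element.

\begin{proposition} \label{prop:schottky}
The semi-group $M^+$ contains a balanced Schottky set.
\end{proposition}

\begin{proof}
Let $g_n \in M^+$ be as in Proposition \ref{prop:unbounded}. Apply
Lemma \ref{lemma:directions} to $M^+$ and $g_n$, and then to
$(M^+)^{-1}$ and $g_n^{-1}$. This gives a subsequence, and elements
$u_i, v_i \in M^+$ for $1 \le i \le 5$, such that $\gp{u_i g_n}{u_j
  g_n}$ and $\gp{v_i^{-1} g_n^{-1}}{v_j^{-1} g_n^{-1}}$ are bounded
for $i \ne j$. Set
\[ s_i = u_i g_n v_i \in M^+. \]
By \eqref{equation:perturb} and the triangle inequality, there is a
constant $K \ge \delta$, independent of $n$, which bounds
$\gp{s_i}{s_j}$, $\gp{s_i^{-1}}{s_j^{-1}}$ and $|s_i| - |s_j|$ for all
$i \ne j$. Now choose $n$ so large that $L = \min_i |s_i|$ is at least
$37K$. The $s_i$ are distinct, as $\gp{s_i}{s_j} < |s_i|$ for $i \ne
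j$.
\end{proof}

\section{Linear progress} \label{section:linear progress}

We now prove the main theorem, which we restate.

\begin{theorem:main}
Let $\mu$ be a probability distribution on $G$ with finite first
moment in the relative metric, and suppose that the subgroup generated
by its support is non-elementary. Then $\tfrac{1}{n}\nhat{w_n}$
converges almost surely to a constant $\ell > 0$.
\end{theorem:main}

The existence of the limit comes from Kingman's theorem, in the
following form.

\begin{theorem} \cite{kingman}, \cite[Theorem 8.10]{woess}
Let $U$ be an ergodic measure preserving transformation of a
probability space. Let $W_n$ be non-negative random variables with $\E
W_1 < \infty$ and $W_{n+k} \le W_n + W_k \circ U^n$ for all $n$ and
$k$. Then $\tfrac1n W_n$ converges almost surely to the constant
$\lim_{n \to \infty} \tfrac1n \E W_n$.
\end{theorem}

Take $U$ to be the shift on the sequence of increments, and $W_n =
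\nhat{w_n}$. Then $\tfrac1n \nhat{w_n}$ converges almost surely to
$\ell = \lim \tfrac1n \E\,\nhat{w_n}$. By \eqref{equation:lipschitz},
$\ell \ge \tfrac1C \limsup \tfrac1n \E|w_n|$, so it remains to prove
the following lemma.

\begin{lemma} \label{lemma:progress}
We have $\limsup_{n \to \infty} \tfrac1n \E|w_n| > 0$.
\end{lemma}

\begin{proof}
Let $S \subset M^+$ be a balanced Schottky set, given by Proposition
\ref{prop:schottky}, and let $\sigma$ be the uniform distribution on
$S$. For a probability distribution $\rho$ on $G$, write $D(\rho) =
\sum_g \rho(g) |g| \in [0,\infty]$. Averaging Lemma
\ref{lemma:average} over $x$ and $y$ shows that
\[ D(\rho * \sigma * \rho') \ge D(\rho) + 1 \]
for all probability distributions $\rho$ and $\rho'$. By induction on
$k$, any convolution of probability distributions, $k$ of which are
equal to $\sigma$, has $D \ge k$.

Choose $N$ such that each element of $S$ is a product of at most $N$
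elements of the support of $\mu$. Then $\theta = \tfrac1N (\mu +
\mu^{*2} + \cdots + \mu^{*N})$ is positive on $S$, so we may write
$\theta = p\sigma + (1-p)\tau$, where $0 < p < 1$ and $\tau$ is a
probability distribution. Expanding $\theta^{*n}$ into its $2^n$ terms
gives
\[ D(\theta^{*n}) \ge \sum_{k=0}^n \binom{n}{k} p^k (1-p)^{n-k} \, k = pn. \]
On the other hand, $\theta^{*n}$ is a convex combination of the
distributions $\mu^{*m}$ with $n \le m \le Nn$. So for one such $m$,
\[ \E|w_m| = D(\mu^{*m}) \ge pn \ge \frac{p}{N} \, m. \]
As $n$ is arbitrary, this holds for infinitely many $m$.
\end{proof}

This proves Theorem \ref{theorem:main}, with $\ell \ge p/(CN)$.

We remark that laminations were needed only for Proposition
\ref{prop:unbounded}. The rest of the argument applies to any
countable group of isometries of a hyperbolic space, provided that $M$
contains two independent hyperbolic isometries and $M^+$ has unbounded
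orbits. In particular, it also proves the finite first moment case of
\cite[Theorem 1.2]{mt}.

\begin{thebibliography}{99}

\bibitem{bmss} A. Boulanger, P. Mathieu, C. Sert and A. Sisto,
\emph{Large deviations for random walks on Gromov-hyperbolic spaces},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{56} (2023). Numbering as in
arXiv:2008.02709.

\bibitem{cb} A. Casson and S. Bleiler, \emph{Automorphisms of surfaces
after Nielsen and Thurston}, Cambridge University Press, 1988.

\bibitem{flp} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux
de Thurston sur les surfaces}, Ast\'erisque \textbf{66--67} (1979).

\bibitem{ft} K. Fujiwara and R. Tanaka, \emph{Drift and joint minimal
displacement for groups acting on hyperbolic spaces},
arXiv:2610.19787.

\bibitem{gouezel} S. Gou\"ezel, \emph{Exponential bounds for random
walks on hyperbolic spaces without moment conditions}, Tunis. J. Math.
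\textbf{4} (2022), 635--671.

\bibitem{horbez} C. Horbez, \emph{A short proof of Handel and Mosher's
alternative for subgroups of $\mathrm{Out}(F_N)$}, Groups Geom. Dyn.
\textbf{10} (2016), 709--721.

\bibitem{ivanov} N. V. Ivanov, \emph{Subgroups of Teichm\"uller
modular groups}, Translations of Mathematical Monographs 115, American
Mathematical Society, 1992.

\bibitem{km} V. A. Kaimanovich and H. Masur, \emph{The Poisson
boundary of the mapping class group}, Invent. Math. \textbf{125}
(1996), 221--264.

\bibitem{kingman} J. F. C. Kingman, \emph{The ergodic theory of
subadditive stochastic processes}, J. Roy. Statist. Soc. Ser. B
\textbf{30} (1968), 499--510.

\bibitem{klarreich} E. Klarreich, \emph{The boundary at infinity of
the curve complex and the relative Teichm\"uller space}, Groups Geom.
Dyn. \textbf{16} (2022), 705--723.

\bibitem{kobayashi} T. Kobayashi, \emph{Heights of simple loops and
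pseudo-Anosov homeomorphisms}, Contemp. Math. \textbf{78} (1988),
327--338.

\bibitem{maher} J. Maher, \emph{Linear progress in the complex of
curves}, Trans. Amer. Math. Soc. \textbf{362} (2010), 2963--2991.

\bibitem{mt} J. Maher and G. Tiozzo, \emph{Random walks on weakly
hyperbolic groups}, J. Reine Angew. Math. \textbf{742} (2018),
187--239.

\bibitem{mm} H. Masur and Y. Minsky, \emph{Geometry of the complex of
curves I: Hyperbolicity}, Invent. Math. \textbf{138} (1999), 103--149.

\bibitem{ms} P. Mathieu and A. Sisto, \emph{Deviation inequalities for
random walks}, Duke Math. J. \textbf{169} (2020), 961--1036.

\bibitem{ph} R. C. Penner and J. L. Harer, \emph{Combinatorics of
train tracks}, Annals of Mathematics Studies 125, Princeton University
Press, 1992.

\bibitem{woess} W. Woess, \emph{Random walks on infinite graphs and
groups}, Cambridge University Press, 2000.

\end{thebibliography}

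\end{document}
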